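\documentclass[oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pre}[2]{{}^{#1}{#2}}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\Sig}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\markdef}[1]{\textbf{#1}}
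\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\leng}{length}
\DeclareMathOperator{\suc}{succ}

\begin{document}

\title{Generalized Borel hierarchies of finite length, without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. Agostini, Chapman, Motto Ros and Pitton proved that the $\kappa^+$-Borel hierarchy on any subspace of $\pre{\kappa}{\kappa}$ of size greater than $\kappa$ can be given any finite length $n\geq 2$ by a ${<}\kappa$-closed, $\kappa^+$-c.c.\ forcing. We give a short, self-contained proof of this theorem. The iteration of Miller's $\alpha$-forcing is replaced by a single poset, whose conditions are independent sets in an explicit graph.
\end{abstract}

\subjclass[2020]{Primary: 03E15; Secondary: 03E35, 54H05}
\keywords{Generalized descriptive set theory, length of Borel hierarchies, $\alpha$-forcing}

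\maketitle

\tableofcontents

\section{Introduction}

On a Borel set of reals, the Borel hierarchy has either at most two levels or $\omega_1$ of them, according to whether the set is countable or contains a perfect set. Generalized descriptive set theory studies the corresponding $\kappa^+$-Borel hierarchy on subspaces $X$ of $\pre{\kappa}{\kappa}$, where $\kappa=\kappa^{<\kappa}$ is uncountable. Here the perfect set dichotomy can fail even for closed sets, and one may ask which values the length $\ord_{\kappa^+}(X)$ of the hierarchy can take. Building on work of Miller for $\kappa=\omega$ \cite[Theorem~34]{Mil79}, Agostini, Chapman, Motto Ros and Pitton showed that every finite value above $1$ can be forced \cite[Theorem~7.18]{ACMP25}. The purpose of this paper is to give a simpler proof of their result, in the following form.

\begin{theorem*}[Theorem~\ref{thm:main}]
Suppose that $X\subseteq\pre{\kappa}{\kappa}$ has more than $\kappa$ elements and that $1<n<\omega$. Some ${<}\kappa$-closed, $\kappa^+$-c.c.\ poset forces that $\ord_{\kappa^+}(X)=n$ and that every subset of $X$ is $\kappa^+$-Borel in $X$.
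\end{theorem*}

As in \cite[Corollary~7.19]{ACMP25}, this has a consequence for definable spaces.

\begin{corollary*}[Corollary~\ref{cor:main}]
If in addition $X$ is a $\kappa^+$-Borel set without $\kappa$-perfect subsets, then any $\kappa^+$-Borel code for $X$ still defines $X$ in the extension.
\end{corollary*}

The proof in \cite{ACMP25} adds a generic $\Pii{n-1}$ set and then iterates Miller's $\alpha$-forcing, with bookkeeping, to give each $\kappa^+$-Borel set a $\Pii{n}$ code. Its hardest part is to show that the first set does not become simpler along the way. For this one must delete part of a condition, and what remains need not be a condition, since each iterand depends on a name over the earlier ones. Chapman \cite{Cha26} has since extended the theorem to infinite successor lengths and to many spaces at once, again through rank functions on iterations of $\alpha$-forcing. We do not treat those extensions here.

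Our proof uses no iteration. Conditions are sets of vertices of a graph $W$ which is fixed in advance. Hence a name for a subset of $X$ can be described by $\kappa$ functions from $X$ to $[W]^{<\kappa}$, and we can list all such functions as $\seq{a_\xi}{\xi<\lambda}$ \emph{before} defining the forcing. For each $\xi$ the forcing adds a $\Pii{n-1}$ set $C_\xi$, subject to one rule: a condition which puts $x$ into $C_\xi$ must include $a_\xi(x)$. One density argument then shows that every subset of $X$ in the extension is a union of $\kappa$ of the sets $C_\xi$.

The rule is preserved by unions, so two conditions are incompatible exactly when an edge joins them. This reduces the chain condition to the $\Delta$-system lemma, and the lower bound to counting neighbors. Besides the iteration and its bookkeeping, we thus dispense with the preservation theorem for the $\kappa^+$-c.c.\ and the proof of $\kappa$-linkedness that it requires, with the good conditions, restrictable conditions and appropriate pairs of \cite[Section~7.2]{ACMP25}, and with a separate construction for $n=2$.

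Several ingredients are inherited. The graph expresses the consistency requirements of Miller's $\alpha$-forcing, with almost disjoint coding \cite{JS70} at the bottom level. Lemma~\ref{lem:capture} is a version of Miller's rank lemma (\cite[Section~7]{Mil95}; see also \cite[Theorem~7.16]{ACMP25} and \cite[Section~4]{Cha26}), and the proof of Proposition~\ref{prop:lower} is his ``switcheroo''. Related arguments appear in \cite{Ste78} and \cite{GLTZ26}. Posets that code information about their own generic filter also occur in work on definable well-orders, such as \cite{AHL15}. Our contribution is the replacement of the iteration by the rule above, and the shortening of the rank argument that this allows.

Section~\ref{sec:setup} fixes notation. Section~\ref{sec:thin} reproves a known lemma on perfect sets, and is needed only for the corollary. The whole proof of the theorem is in Section~\ref{sec:forcing}.

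\section{Setup and preliminaries}\label{sec:setup}

We work in $\mathsf{ZFC}$, under the same hypothesis as \cite[Sections~6 and~7]{ACMP25}:
\begin{center}
\emph{$\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$.}
\end{center}
In particular, $\kappa$ is regular. The topology of $\pre{\kappa}{\kappa}$ has as a basis the $\kappa$ clopen sets $[s]=\{x\in\pre{\kappa}{\kappa}\mid s\subseteq x\}$, for $s\in\pre{<\kappa}{\kappa}$.

Let $X\subseteq\pre{\kappa}{\kappa}$. The \markdef{$\kappa^+$-Borel} subsets of $X$ are generated from the relatively open sets by complements and unions of size at most $\kappa$. As no other hierarchy is considered, we drop the prefix $\kappa^+$ from the names of the levels. Thus $\Sig{1}(X)$ consists of the open subsets of $X$, $\Pii{\alpha}(X)$ of the complements in $X$ of the sets in $\Sig{\alpha}(X)$, and $\Sig{\alpha}(X)$, for $\alpha>1$, of the unions of at most $\kappa$ sets from $\bigcup_{1\leq\beta<\alpha}\Pii{\beta}(X)$. The \markdef{order} $\ord_{\kappa^+}(X)$ is the least $\alpha$ such that $\Sig{\alpha}(X)$ contains all $\kappa^+$-Borel subsets of $X$. Every open set is a union of at most $\kappa$ clopen sets, so the levels increase with $\alpha$. Consequently, the members of $\Sig{k+1}(X)$ are the sets $\bigcup_{i<\kappa}(X\setminus B_i)$ with all $B_i\in\Sig{k}(X)$.

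In a forcing, $q\leq p$ means that $q$ extends $p$. A forcing is \markdef{${<}\kappa$-closed} if decreasing sequences of length less than $\kappa$ have lower bounds, and \markdef{$\kappa^+$-c.c.} if its antichains have size at most $\kappa$. A ${<}\kappa$-closed forcing does not change $\pre{<\kappa}{\kappa}$, so a ground model space keeps its basic open sets. We omit checks on names for ground model objects. Beyond the elementary theory of forcing, we need only the following.

\begin{fact}\label{fact:delta}
Let $\seq{f_\alpha}{\alpha<\kappa^+}$ be functions with domains of size less than $\kappa$ and values in a fixed set of size $\kappa$. Then there are $\alpha\neq\beta$ such that $f_\alpha$ and $f_\beta$ agree on their common domain.
\end{fact}

\begin{proof}
By the $\Delta$-system lemma \cite[Theorem~II.1.6]{Kun80}, we may assume that any two of the domains meet in the same set $d$. There are at most $\kappa^{<\kappa}=\kappa$ possibilities for $f_\alpha\res d$.
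\end{proof}

\section{\texorpdfstring{$\kappa$-Thin sets and ${<}\kappa$-closed forcing}{kappa-Thin sets and <kappa-closed forcing}}\label{sec:thin}

A \markdef{$\kappa$-perfect} set is a closed subset of $\pre{\kappa}{\kappa}$ homeomorphic to $\pre{\kappa}{2}$, and a set containing none is \markdef{$\kappa$-thin}. A \markdef{$\kappa^+$-Borel code} consists of a well-founded tree $S\subseteq\pre{<\omega}{\kappa}$ and a label $s_\sigma\in\pre{<\kappa}{\kappa}$ for each terminal $\sigma\in S$. Put $B_\sigma=[s_\sigma]$ if $\sigma$ is terminal, and $B_\sigma=\pre{\kappa}{\kappa}\setminus\bigcup_{\tau\in\suc(\sigma)}B_\tau$ otherwise, where $\suc(\sigma)$ is the set of immediate successors of $\sigma$ in $S$. The code defines the set $B=B_\emptyset$, and $B^{V[G]}$ denotes the set it defines in an extension $V[G]$. Induction on $S$ gives $B^{V[G]}\cap V=B$.

The next lemma is part of \cite[Corollary~6.10]{ACMP25}, where it is derived from a result of L\"ucke \cite[Lemma~7.6]{Luc12}. For completeness, we apply the usual tree-of-conditions argument directly to the code.

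\begin{lemma}\label{lem:thin}
If $B$ is a $\kappa$-thin $\kappa^+$-Borel set and $V[G]$ is an extension by a ${<}\kappa$-closed forcing $\bQ$, then $B^{V[G]}=B$.
\end{lemma}

\begin{proof}
Otherwise there are $q_\emptyset\in\bQ$ and a name $\dot y$ such that $q_\emptyset$ forces $\dot y\in B_\emptyset\setminus V$; in forcing statements, the sets $B_\sigma$ are reinterpreted. For nonterminal $\sigma\in S$, the set
\[
D_\sigma=\{q\in\bQ\mid \exists\tau\in\{\sigma\}\cup\suc(\sigma)\ (q\Vdash\dot y\in B_\tau)\}
\]
is open, and dense below $q_\emptyset$. Let $D_\sigma=\bQ$ for terminal $\sigma$, and write $S=\{\sigma_i\mid i<\kappa\}$.

Starting with $y_\emptyset=\emptyset$, we choose $q_u\in\bQ$ and $y_u\in\pre{<\kappa}{\kappa}$, for $u\in\pre{<\kappa}{2}$, such that $q_u\Vdash y_u\subseteq\dot y$. Suppose $q_u$ and $y_u$ are given. As $\dot y$ is forced to be new while its proper initial segments are not, there are $q_{u\conc0},q_{u\conc1}\leq q_u$ forcing two distinct extensions $y_{u\conc0},y_{u\conc1}$ of $y_u$, of equal length, to be initial segments of $\dot y$. We take both conditions in $D_{\sigma_{\leng(u)}}$. If $u$ has limit length, let $q_u$ be a lower bound of the earlier $q_{u\res i}$, and let $y_u$ be the union of the earlier $y_{u\res i}$.

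For $z\in\pre{\kappa}{2}$ let $y_z=\bigcup_{i<\kappa}y_{z\res i}$. Since $\leng(y_u)\geq\leng(u)$ and $y_u\subseteq y_z\Leftrightarrow u\subseteq z$, the map $z\mapsto y_z$ is a homeomorphism onto a set $Y\subseteq\pre{\kappa}{\kappa}$. If $y\notin Y$, then there is a longest $u$ with $y_u\subseteq y$, and $[y\res\leng(y_{u\conc0})]$ misses $Y$. So $Y$ is $\kappa$-perfect.

Finally, fix $z$. By induction on $\sigma\in S$, we have $y_z\in B_\sigma$ if and only if some $q_{z\res i}$ forces $\dot y\in B_\sigma$. For terminal $\sigma$, this holds because $q_{z\res i}\Vdash y_{z\res i}\subseteq\dot y$. For nonterminal $\sigma$, the chain $\seq{q_{z\res i}}{i<\kappa}$ meets $D_\sigma$, so exactly one of the following occurs: a member of it forces $\dot y\in B_\sigma$, or a member of it forces $\dot y\in B_\tau$ for some $\tau\in\suc(\sigma)$. By the inductive hypothesis, the latter is equivalent to $y_z\notin B_\sigma$. Taking $\sigma=\emptyset$ we get $Y\subseteq B$, a contradiction.
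\end{proof}

\section{Forcing with independent sets}\label{sec:forcing}

Fix $X\subseteq\pre{\kappa}{\kappa}$ with $|X|>\kappa$ and an integer $m\geq1$, and let $\lambda=2^{|X|}$. We shall force $\ord_{\kappa^+}(X)=m+1$. In any extension, $X$ denotes this same ground model set.

\begin{definition}\label{def:graph}
The graph $W$ has two kinds of vertices:
\begin{itemize}[leftmargin=2pc]
\item \markdef{inner vertices} $\langle\xi,t,x\rangle\in\lambda\times\pre{<m}{\kappa}\times X$, of \markdef{rank} $m-\leng(t)$;
\item \markdef{leaves} $\langle\xi,t,s\rangle\in\lambda\times\pre{m-1}{\kappa}\times\pre{<\kappa}{\kappa}$, of rank $0$.
\end{itemize}
The ordinal $\xi$ is the \markdef{index} of the vertex. The vertices of rank $m$, namely the $\langle\xi,\emptyset,x\rangle$ with $x\in X$, are called \markdef{roots}. An inner vertex $\langle\xi,t,x\rangle$ has $\kappa$ \markdef{children}: for $i<\kappa$, its $i$-th child is
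\[
\langle\xi,t\conc i,x\rangle\ \text{ if its rank exceeds $1$,}
\qquad
\langle\xi,t,x\res i\rangle\ \text{ if its rank is $1$.}
\]
Two vertices are joined by an edge if one is a child of the other. A set of vertices is \markdef{independent} if no edge joins two of its elements.
\end{definition}

Neighbors have the same index, and their ranks differ by $1$. An inner vertex has at most one parent, and therefore has exactly $\kappa$ neighbors.

Since $|W|=\lambda=\lambda^{|X|}$, there are $\lambda$ functions from $X$ to $[W]^{<\kappa}$. Fix a list $\seq{a_\xi}{\xi<\lambda}$ of these functions in which each occurs at least $\kappa$ times.

\begin{definition}\label{def:forcing}
A set $U\subseteq W$ is \markdef{saturated} if $a_\xi(x)\subseteq U$ for every root $\langle\xi,\emptyset,x\rangle\in U$. The forcing $\bP$ consists of the independent saturated subsets of $W$ of size less than $\kappa$, with $q\leq p$ if and only if $q\supseteq p$.
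\end{definition}

The list does not refer to $\bP$, so there is no circularity. The sets $a_\xi(x)$ are arbitrary, and it does not matter that some roots belong to no condition.

Unions and intersections of saturated sets are saturated, which gives:

\begin{fact}\label{fact:compatible}
Let $p,q\in\bP$.
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]
\item\label{compatible-1} $p$ and $q$ are compatible if and only if no edge joins a vertex of $p$ to a vertex of $q$. In that case $p\cup q\in\bP$.
\item\label{compatible-2} If $U\subseteq W$ is saturated, then $p\cap U\in\bP$.
\end{enumerate}
\end{fact}

We will use two ways of extending a condition by one vertex.

\begin{lemma}\label{lem:extend}
Let $p\in\bP$.
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]
\item\label{extend-root} If no vertex of $p$ has index $\xi$, and $a_\xi(x)\subseteq p$, then $p\cup\{\langle\xi,\emptyset,x\rangle\}\in\bP$.
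\item\label{extend-child} Every inner vertex $v\notin p$ has a child $w$ such that $p\cup\{w\}\in\bP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{extend-root} holds because neighbors have the same index.

For~\ref{extend-child}, let $v=\langle\xi,t,x\rangle$. Each vertex $u\neq v$ is adjacent to fewer than $\kappa$ children of $v$. Indeed, suppose that $u$ is adjacent to the $i$-th child. If $v$ has rank greater than $1$, then the second coordinate of $u$ extends $t\conc i$, and this determines $i$. If $v$ has rank $1$, then $u=\langle\xi,t,y\rangle$ with $y\neq x$ and $y\res i=x\res i$, and this bounds $i$ below $\kappa$. Since $|p|<\kappa$ and $\kappa$ is regular, some child $w$ of $v$ has no neighbor in $p$. Then $p\cup\{w\}$ is independent, and it is saturated because $w$ is not a root.
\end{proof}

\subsection{Preservation of cardinals}

\begin{lemma}\label{lem:cc}
$\bP$ is ${<}\kappa$-closed and $\kappa^+$-c.c.
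\end{lemma}

\begin{proof}
By regularity of $\kappa$, the union of a chain of fewer than $\kappa$ conditions is a condition. For the chain condition, assign to each $p\in\bP$ the partial function $f_p$ given by:
\begin{itemize}[leftmargin=2pc]
\item $f_p(v)=1$ if $v$ is an inner vertex in $p$;
\item $f_p(v)=0$ if $v$ is the parent of an inner vertex in $p$;
\item $f_p(\langle\xi,t\rangle)=\{s\in\pre{<\kappa}{\kappa}\mid\langle\xi,t,s\rangle\in p\}$ if some vertex of $p$ has first coordinates $\xi$ and $t$.
\end{itemize}
This is well defined because $p$ is independent. Its domain has size less than $\kappa$, and its values lie in a set of size $\kappa^{<\kappa}=\kappa$ which does not depend on $p$. By Fact~\ref{fact:delta}, any $\kappa^+$ conditions include two, $p$ and $q$, such that $f_p$ and $f_q$ agree on their common domain.

Suppose that an edge joins them; by symmetry, say $v\in p$ has a child $w\in q$. If $w$ is an inner vertex, then $f_p(v)=1$ and $f_q(v)=0$, which is impossible. If $w$ is a leaf $\langle\xi,t,s\rangle$, then $s\in f_q(\langle\xi,t\rangle)=f_p(\langle\xi,t\rangle)$, so $w\in p$, against the independence of $p$. Hence $p$ and $q$ are compatible.
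\end{proof}

\subsection{The upper bound}

Given a $\bP$-generic filter $G$, let $g=\bigcup G$. For $\xi<\lambda$ and $t\in\pre{<m}{\kappa}$, put
\[
C_{\xi,t}=\{x\in X\mid\langle\xi,t,x\rangle\in g\}
\qquad\text{and}\qquad
C_\xi=C_{\xi,\emptyset},
\]
and let $\dot C_\xi$ be the canonical name for $C_\xi$.

\begin{lemma}\label{lem:complexity}
In $V[G]$, each $C_\xi$ belongs to $\Pii{m}(X)$.
\end{lemma}

\begin{proof}
The set $g$ is independent. By Lemma~\ref{lem:extend}\ref{extend-child} and genericity, it follows that an inner vertex is outside $g$ if and only if one of its children is in $g$. Therefore
\[
X\setminus C_{\xi,t}=
\begin{cases}
\bigcup\{[s]\cap X\mid s\in\pre{<\kappa}{\kappa},\ \langle\xi,t,s\rangle\in g\} & \text{if }\leng(t)=m-1,\\[2pt]
\bigcup_{i<\kappa}C_{\xi,t\conc i} & \text{otherwise.}
\end{cases}
\]
By induction on $k=m-\leng(t)$, we get $C_{\xi,t}\in\Pii{k}(X)$.
\end{proof}

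\begin{proposition}\label{prop:upper}
In $V[G]$, every subset of $X$ belongs to $\Sig{m+1}(X)$.
\end{proposition}

\begin{proof}
Let $\dot A$ be a name for $A\subseteq X$. Working in $V$, choose for each $x\in X$ a maximal antichain $E_x$ of $\{p\in\bP\mid p\Vdash x\in\dot A\}$, so that $|E_x|\leq\kappa$. To allow for the case $E_x=\emptyset$, fix a set $e$ consisting of two adjacent vertices; no condition includes $e$. List $E_x\cup\{e\}$ as $\seq{e_i(x)}{i<\kappa}$, with each element occurring $\kappa$ times. Each $e_i$ is a function from $X$ to $[W]^{<\kappa}$, so we can choose pairwise distinct indices $\xi_i$, for $i<\kappa$, with $a_{\xi_i}=e_i$. By Lemma~\ref{lem:complexity}, it suffices to show that
\[
A=\bigcup\nolimits_{i<\kappa}C_{\xi_i}.
\]

If $x\in C_{\xi_i}$, then some $p\in G$ contains $\langle\xi_i,\emptyset,x\rangle$, and $e_i(x)\subseteq p$ because $p$ is saturated. So $e_i(x)\neq e$. Thus $p$ extends a member of $E_x$, and $x\in A$.

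Conversely, if $x\in A$, then there is $p\in G\cap E_x$. Let $q\leq p$. We have $e_i(x)=p$ for $\kappa$ many $i$, and $|q|<\kappa$, so for one such $i$ no vertex of $q$ has index $\xi_i$. By Lemma~\ref{lem:extend}\ref{extend-root}, $q\cup\{\langle\xi_i,\emptyset,x\rangle\}$ is a condition. Hence the conditions forcing $x\in\bigcup_{i<\kappa}\dot C_{\xi_i}$ are dense below $p$, and $G$ contains one of them.
\end{proof}

\subsection{The lower bound}

We now show that membership in a $\Sig{k}$ set can be forced using only $\kappa$ vertices of rank $k$ or higher, for all points of $X$ together. The reason is that passing to a complement costs one step in the graph.

\begin{definition}
A set $U\subseteq W$ in $V$ is \markdef{$k$-small} if at most $\kappa$ of its elements have rank $\geq k$. It \markdef{captures} a name $\dot A$ if, whenever $x\in X$ and $p\Vdash x\in\dot A$, there is a condition $q\subseteq U$, compatible with $p$, such that $q\Vdash x\in\dot A$.
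\end{definition}

\begin{lemma}\label{lem:capture}
If $1\leq k\leq m$ and $\bP\Vdash\dot A\in\Sig{k}(X)$, then some $k$-small set captures~$\dot A$.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $k=1$. For each $s\in\pre{<\kappa}{\kappa}$, choose a maximal antichain $E_s$ of $\{p\in\bP\mid p\Vdash[s]\cap X\subseteq\dot A\}$, and let $U$ be the union of all conditions in these antichains. Then $|U|\leq\kappa$ by Lemma~\ref{lem:cc}. If $p\Vdash x\in\dot A$, then an extension of $p$ forces $[s]\cap X\subseteq\dot A$ for some $s\subseteq x$. So $p$ is compatible with some $q\in E_s$, and this $q$ is as required.

Now assume the lemma for some $k<m$, and let $\bP\Vdash\dot A\in\Sig{k+1}(X)$. Choose names $\dot B_i$, for $i<\kappa$, such that $\bP$ forces $\dot B_i\in\Sig{k}(X)$ and $\dot A=\bigcup_{i<\kappa}(X\setminus\dot B_i)$. A union of $\kappa$ many $k$-small sets is $k$-small, so a single $k$-small set $U$ captures every $\dot B_i$. Let $N$ be the set of neighbors of elements of $U$, and let $U'$ be the least saturated set including $N$.

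We first check that $U'$ is $(k+1)$-small. An element of $N$ of rank $\geq k+1$ is adjacent to an element of $U$ of rank $\geq k$. There are at most $\kappa$ of the latter, and each, being an inner vertex, has $\kappa$ neighbors. So $N$ is $(k+1)$-small. As $k+1\leq m$, it contains at most $\kappa$ roots. We obtain $U'$ from $N$ in $\omega$ steps, each time adding $a_\xi(x)$ for every root $\langle\xi,\emptyset,x\rangle$ present, and every step adds at most $\kappa$ vertices. Hence $U'$ is $(k+1)$-small too.

To see that $U'$ captures $\dot A$, let $p\Vdash x\in\dot A$. Extending $p$, we may assume that $p\Vdash x\notin\dot B_i$ for some $i$. By Fact~\ref{fact:compatible}\ref{compatible-2}, $q=p\cap U'$ is a condition, and $p\leq q$. So it is enough to show that $q\Vdash x\notin\dot B_i$. If not, an extension of $q$ forces $x\in\dot B_i$. Since $U$ captures $\dot B_i$, there is then a condition $r\subseteq U$, compatible with $q$, which forces $x\in\dot B_i$. Now $r$ is incompatible with $p$, so by Fact~\ref{fact:compatible}\ref{compatible-1} some $v\in p$ is adjacent to a vertex of $r$. But then $v\in p\cap N\subseteq q$, contradicting the compatibility of $q$ and $r$.
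\end{proof}

\begin{proposition}\label{prop:lower}
In $V[G]$, some $C_\xi$ does not belong to $\Sig{m}(X)$.
\end{proposition}

\begin{proof}
Suppose that $p$ forces $\dot C_\xi\in\Sig{m}(X)$ for all $\xi<\lambda$. Choose $\xi$ such that $a_\xi$ is constantly $\emptyset$ and no vertex of $p$ has index $\xi$. Let $\dot A$ be a name for the set which equals $C_\xi$ if $C_\xi\in\Sig{m}(X)$ and is empty otherwise. Then $\bP\Vdash\dot A\in\Sig{m}(X)$ and $p\Vdash\dot A=\dot C_\xi$. By Lemma~\ref{lem:capture}, some $m$-small set $U$ captures $\dot A$. Since $|X|>\kappa$, there is $x\in X$ such that the root $v=\langle\xi,\emptyset,x\rangle$ is not in $U$.

By Lemma~\ref{lem:extend}\ref{extend-root}, $p\cup\{v\}$ is a condition, and it forces $x\in\dot A$. Hence some condition $q\subseteq U$ compatible with $p$ forces $x\in\dot A$. The condition $p\cup q$ therefore forces $x\in\dot C_\xi$. However, $v\notin p\cup q$, so by Lemma~\ref{lem:extend}\ref{extend-child} we can extend $p\cup q$ by a child of $v$. This extension forces $x\notin\dot C_\xi$, a contradiction.
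\end{proof}

\subsection{\texorpdfstring{Spaces of order $n$}{Spaces of order n}}

It remains to put the two bounds together.

\begin{theorem}\label{thm:main}
Suppose that $X\subseteq\pre{\kappa}{\kappa}$ has more than $\kappa$ elements and that $1<n<\omega$. Some ${<}\kappa$-closed, $\kappa^+$-c.c.\ poset forces that $\ord_{\kappa^+}(X)=n$ and that every subset of $X$ is $\kappa^+$-Borel in $X$.
\end{theorem}

\begin{proof}
Take $\bP$ with $m=n-1$. It is ${<}\kappa$-closed and $\kappa^+$-c.c.\ by Lemma~\ref{lem:cc}. In any extension by $\bP$, all subsets of $X$ are in $\Sig{n}(X)$ by Proposition~\ref{prop:upper}, and not all of them are in $\Sig{n-1}(X)$ by Proposition~\ref{prop:lower}.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $X\subseteq\pre{\kappa}{\kappa}$ is $\kappa^+$-Borel, $\kappa$-thin and of size greater than $\kappa$, and that $1<n<\omega$. In some ${<}\kappa$-closed, $\kappa^+$-c.c.\ extension $V[G]$, we have $X^{V[G]}=X$ and $\ord_{\kappa^+}(X)=n$.
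\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:thin} to an extension given by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Making every subset of $X$ a $\kappa^+$-Borel set entails $2^{|X|}=2^\kappa$ in the extension, whereas the iteration used for \cite[Theorem~7.18]{ACMP25} preserves the value of $2^\kappa$. If only $\ord_{\kappa^+}(X)=n$ is wanted, this feature can be recovered. For large regular $\theta$, take $M\prec H(\theta)$ of size $2^\kappa$, closed under $\kappa$-sequences and containing $X$ and $\bP$. Then $\bP\cap M$ is ${<}\kappa$-closed and $\kappa^+$-c.c., and it preserves $2^\kappa$. Its antichains belong to $M$. Hence it is a complete suborder of $\bP$, and the subsets of $\kappa$ in $V[G\cap M]$ are exactly those with a $\bP$-name in $M$. A $\kappa^+$-Borel code can be viewed as a subset of $\kappa$, and the subset of $X$ which it defines is absolute. By elementarity, each code in $V[G\cap M]$ defines the same subset of $X$ as the code of some $\Sig{n}$ set in $V[G\cap M]$, and some code in $V[G\cap M]$ defines a set which is not in $\Sig{n-1}(X)$ even in $V[G]$. So $\ord_{\kappa^+}(X)=n$ in $V[G\cap M]$.
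\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:main} does not use the uncountability of $\kappa$. For $\kappa=\omega$, it gives the finite levels of \cite[Theorem~34]{Mil79} by a single c.c.c.\ poset of finite sets.
\end{remark}

\end{document}
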